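# The variance and limit laws of the longest k-alternating subsequence, uniformly in k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai proved that the longest $k$-alternating subsequence of a random permutation of $[n]$ has mean length $(4(n-k)+5)/6$. We compute the second moment exactly for all $n$ and $k$. We determine the variance, and the covariance between any two values of $k$, up to a bounded error. These results correct a published variance formula and disprove an accompanying conjecture. We then prove a normal approximation in total variation with error $O((n-k)^{-1/2})$ and a local limit theorem, both uniform in $k$. Finally, we prove a functional central limit theorem for all $k$ jointly.

## 1. Introduction

A sequence $a_1,a_2,\dots$ is *$k$-alternating* if $a_1>a_2<a_3>\cdots$ and consecutive terms differ by at least $k$. Let $\mathrm{as}_k(w)$ be the maximal length of a $k$-alternating subsequence of $w$. Throughout, $w$ is uniform in $\mathfrak S_n$, $1\le k\le n-1$, and
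$$m=n-k.$$
Implied constants are absolute unless stated otherwise.

### Previous results

For $k=1$, Stanley [14] found the distribution of $\mathrm{as}_1$. Its mean is $(4n+1)/6$, and
$$\operatorname{Var}(\mathrm{as}_1)=\frac{8n}{45}-\frac{13}{180}\qquad(n\ge4).\tag{1}$$
Widom [16] proved asymptotic normality; see also [10, 13], and [11] for rates.

For general $k$, Armstrong [1] conjectured that $\mathbb E\,\mathrm{as}_k=(4m+5)/6$. Pak and Pemantle [12] proved this up to $O(n^{2/3})$ by solving an analogous problem for independent uniform variables. Their comparison between the two models is too coarse to transfer fluctuations. Cai [6] proved the conjecture by counting *$k$-peaks*, whose number we denote by $P_k$.

The strongest later results I know of are due to Çiçeksiz, Demirci and Işlak [8]. They prove a central limit theorem for fixed $k$, by an argument giving the rate $n^{-1/4}$, and sketch an extension to $k=\gamma n$. They also state that
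$$\operatorname{Var}P_k=\frac{2m+4}{45},\qquad \operatorname{Var}(\mathrm{as}_k)=\frac{8m}{45}+O(\sqrt n),\tag{2}$$
and conjecture that $\operatorname{Var}(\mathrm{as}_k)=8m/45+19/180$.

The formulas (2) do not hold in general. For $n=5$ and $k=2$ we have $P_2\in\{1,2,3\}$ and $\mathbb EP_2=5/3$. Also $P_2=3$ exactly for $31425$, $31524$ and their reversals. Hence $\operatorname{Var}P_2=13/45$, not $10/45$. The computation in [8] overlooks that letters irrelevant to a peak $i$ can matter to a peak $j>i$. We use no result of [8].

### New results

For integers $\ell\ge1$, $c\ge0$ and $0\le q\le\delta$, put
$$F(\ell,c)=\frac{\ell(\ell-1)}{(\ell+c)(\ell+c-1)},\qquad 
p_\delta(q)=(q+1)\binom{m-1+\delta-q}{m-1}\Big/\binom{m+\delta+1}{m+1},$$
with the convention $F(1,0)=1$.

**Theorem 1 (exact second moment).** *For all $1\le k<n$,*
$$\mathbb E\,\mathrm{as}_k^2=\frac{8m+7}{6}+\frac4{m(m+1)}\sum_{1\le b<b'\le m}\ \sum_{q=0}^{\delta}p_\delta(q)\,b\Big(2b+1-\frac b\ell\Big)F(\ell,m-b'),$$
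*where $\delta=\min(b'-b,k-1)$ and $\ell=b'-q-\mathbf 1\{b'-b\ge k\}$.*

Define a symmetric function $K$ on $[0,1]^2$ by $K(0,t)=0$ and, for $0<s\le t\le1$,
$$K(s,t)=\frac4{315}\left(\frac{28s^3}{t^2}-\frac{5s^4}{t^3}-\frac{r^5\big(21st-7r(s+t)+2r^2\big)}{s^3t^3}\right),\qquad r=(s+t-1)_+.$$

**Theorem 2 (variance and covariance).** *Uniformly in $1\le k,k'<n$:*

**(a)** $\operatorname{Cov}(\mathrm{as}_k,\mathrm{as}_{k'})=nK(1-k/n,\,1-k'/n)+O(1)$.

**(b)** *With $\rho=(n-2k)_+/(n-k)$,*
$$\operatorname{Var}(\mathrm{as}_k)=\frac{4m}{315}\big(23-21\rho^5+14\rho^6-2\rho^7\big)+O(1).$$

**(c)** $\displaystyle \operatorname{Var}(\mathrm{as}_k)=\frac{8m}{45}+\frac{19}{180}+\frac{4(k-1)}9+O\Big(\frac{k^2}m\Big).$

The polynomial in (b) decreases strictly from $23$ to $14$ on $[0,1]$. So the coefficient of $m$ rises from $8/45$ at $k/n=0$ to $92/315$ at $k/n=1/2$, and is constant afterwards. In particular, the second formula in (2) fails whenever $k/n$ has a limit in $(0,1)$. By (c), the conjecture of [8] fails for every fixed $k\ge2$ and all large $n$.

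**Theorem 3 (uniform normal approximation).** *Let $\nu=(4m+5)/6$ and $\tau^2=\operatorname{Var}(\mathrm{as}_k)$. Let $\varphi$ be the density of $N(\nu,\tau^2)$. Uniformly in $1\le k<n$,*
$$\sum_{a\in\mathbb Z}\big|\mathbb P(\mathrm{as}_k=a)-\varphi(a)\big|=O(m^{-1/2}),\qquad 
\sup_{a\in\mathbb Z}\big|\mathbb P(\mathrm{as}_k=a)-\varphi(a)\big|=O(m^{-3/4}).$$
*The Kolmogorov distance between $(\mathrm{as}_k-\nu)/\tau$ and $N(0,1)$ is of order exactly $m^{-1/2}$. Thus, for any sequence $k=k(n)$, asymptotic normality holds if and only if $n-k\to\infty$.*

**Theorem 4 (all $k$ jointly).** *Put $X_n(1-k/n)=(\mathrm{as}_k-\mathbb E\,\mathrm{as}_k)/\sqrt n$ for $1\le k<n$. Interpolate linearly, and extend $X_n$ to be constant on $[0,1/n]$ and on $[1-1/n,1]$. Then $X_n$ converges in distribution in $C[0,1]$ to the centred Gaussian process with covariance $K$.*

There are two combinatorial ingredients. Contracting a block around one peak gives the joint law of any two peak indicators (Section 3). The limit theorems rest on a deterministic stability property under deletion of letters, with a constant independent of $k$ (Lemma 6). We combine this property with Stein's method. The use of a covariance identity is in the spirit of Chatterjee [7] and Dung [9], and the use of translated Poisson approximation follows [3, 4].

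## 2. Peaks and deletion of letters

In this section $k$ is fixed and $x$ is a word of distinct integers. A *factor* is a subword of consecutive letters.

For a letter $p$, let $I_p$ be the maximal factor containing $p$ whose letters all exceed $p-k$. Let $\bar I_p$ be $I_p$ together with the at most two letters adjacent to it. Call $p$ a *peak* (or $k$-peak) if $p=\max I_p$. For permutations this is Cai's characterization [6, Proposition 3.1].

Let $P(x)=P_k(x)$ be the number of peaks. Let $\varepsilon(x)=\varepsilon_k(x)$ be $1$ if $I_p$ contains the last letter of $x$ for some peak $p$, and $0$ otherwise.

Call $p$ and $q$ *separated* if some letter between them is at most $\min(p,q)-k$. Such a letter lies in neither $I_p$ nor $I_q$. If $p<q$ are not separated, then $q\in I_p$. So $p$ and $q$ are separated exactly when $I_p\cap I_q=\emptyset$, and distinct peaks are separated. For any $p$, the letter $q=\max I_p$ satisfies $I_q\subseteq I_p$ and is therefore a peak. Consequently
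$$P(x)\text{ is the maximal number of pairwise separated letters of }x.\tag{3}$$

Listing the peaks in order, with one separating letter between each two consecutive ones, gives a $k$-alternating subsequence $h_1l_1h_2\cdots l_{P-1}h_P$. We call it a *witness*.

**Lemma 5.** $\mathrm{as}_k=2P-\varepsilon$.

*Proof.* A witness has length $2P-1$. If $\varepsilon=0$, it can be extended by the letter following $I_{h_P}$.

In any $k$-alternating subsequence, two odd-indexed terms are separated by the smallest term between them. So the length is at most $2P$, by (3).

Suppose the length is $2P$. The $P$ odd-indexed terms $p$ have disjoint factors $I_p$, none containing the last letter of $x$. Each contains $I_q$ for some peak $q$, and this accounts for all peaks. So $\varepsilon=0$. ∎

Write $x\setminus v$ for $x$ with the letter $v$ deleted. Call $v$ *essential* if $P(x\setminus v)\ne P(x)$, and let $\operatorname{Ess}(x)$ be the set of essential letters.

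**Lemma 6.**

**(a)** *$P(x)-P(x\setminus v)\in\{0,1\}$ for every letter $v$.*

**(b)** *For every letter $u$, the symmetric difference of $\operatorname{Ess}(x)$ and $\operatorname{Ess}(x\setminus u)$ has at most $22$ elements.*

**(c)** *If $\max x-\min x\ge k$, then $\varepsilon(x\setminus v)\ne\varepsilon(x)$ for at most two letters $v$.*

*Proof.* (a) By (3), deletion cannot increase $P$. Fix a witness. If $v$ is not in it, $P$ is unchanged. Otherwise we may assume $P\ge2$. If $v=h_i$, remove from the witness $v$ and the larger of its neighbours (or its only neighbour). If $v=l_i$, remove $v$ and the smaller of its neighbours. What remains is $k$-alternating of length $2P-3$, so $P(x\setminus v)\ge P-1$.

(b) We have just seen that essential letters lie in the witness. Hence a factor containing at most $5$ peaks contains at most $11$ essential letters.

We also need a cutting property: *if $h$ is a peak of the word $\alpha h\gamma$, then the peaks of $\alpha h\gamma$ are those of $\alpha h$ together with those of $h\gamma$.* Indeed, a peak remains a peak in every factor containing it. Conversely, a peak $p\ne h$ of $\alpha h$ is separated from $h$, so $I_p$ is the same in $\alpha h$ as in $\alpha h\gamma$. The same holds on the right. In particular,
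$$P(\alpha h\gamma)=P(\alpha h)+P(h\gamma)-1.\tag{4}$$

Let $h$ be the nearest peak of $x$ to the left of $u$ with $u\notin\bar I_h$. Define $h'$ likewise on the right. Let $\beta$ be the factor from the left end of $\bar I_h$ to the right end of $\bar I_{h'}$. If $h$ or $h'$ does not exist, let $\beta$ run to the corresponding end of $x$.

No letter of $\bar I_h$ is separated from $h$, so $h$ is the only peak in $\bar I_h$. The same holds for $h'$. For every other peak $p$ in $\beta$, the factor $I_p$ contains $u$ or a neighbour of $u$. These factors are disjoint, so $\beta$ contains at most $5$ peaks of $x$.

The letters $h,h'$ remain peaks in $x\setminus u$. By the cutting property, the peaks outside $\beta$ are unchanged. So by (a), $\beta\setminus u$ contains at most $5$ peaks of $x\setminus u$.

Now let $v$ lie to the left of $\beta$, and write $x=\alpha h\gamma$. Since $u,v\notin\bar I_h$, the letter $h$ remains a peak after deleting $u$, $v$ or both. By (4),
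$$v\in\operatorname{Ess}(x)\iff v\in\operatorname{Ess}(\alpha h)\iff v\in\operatorname{Ess}(x\setminus u).$$
The same argument applies to the right of $\beta$. So the symmetric difference lies in $\beta$ and has at most $11+11$ elements.

(c) The *range* of a word is its maximum minus its minimum. Let $a\gamma$ be the shortest suffix of $x$ with range at least $k$. Then $\gamma$ has range less than $k$, and the letter $a$ is the minimum or the maximum of $a\gamma$. We claim that $\varepsilon=1$ exactly when $a$ is the minimum.

If $a$ is the minimum, then $h=\max\gamma$ has $I_h=\gamma$, so $\varepsilon=1$. Conversely, let $h$ be a peak such that $I_h$ is a suffix. Since $I_h$ has range less than $k$, and adjoining the preceding letter makes the range at least $k$, we have $I_h=\gamma$. Thus $a\le h-k$ is the minimum.

Deleting any letter other than the minimum and maximum of $a\gamma$ does not affect this criterion. ∎

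## 3. Pairs of peaks and the proof of Theorem 1

Place $0,w_1,\dots,w_n$ around an oriented circle. This gives a uniform cyclic order on $\{0,\dots,n\}$. Let $\chi_{k,i}$ be the indicator that the letter $i$ is a $k$-peak of $w$. It vanishes for $i\le k$, because then $I_i$ is all of $w$.

Let $i>k$ and $b=i-k$. The *window* of $i$ is the set $[0,b]\cup[i,n]$, which has $m+2$ elements. Let $a^-$ and $a^+$ be the predecessor and successor of $i$ in the cyclic order restricted to its window. Then $i$ is a $k$-peak exactly when $a^-,a^+\le b$. In that case $I_i$ contains $w_n$ exactly when $a^+=0$. The pair $(a^-,a^+)$ is uniform among $m(m+1)$ possibilities, which recovers Cai's formula
$$\mathbb E\chi_{k,i}=\frac{b(b+1)}{m(m+1)}=F(b+1,m-b).\tag{5}$$

Let $Y_\delta$ have law $p_\delta$. This is the number of red draws in $\delta$ steps of a Pólya urn started with $2$ red and $m$ blue balls, so
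$$\mathbb EY_\delta=\frac{2\delta}{m+2},\qquad \mathbb EY_\delta(Y_\delta-1)=\frac{6\delta(\delta-1)}{(m+2)(m+3)}.\tag{6}$$

**Lemma 7.** *Let $j>\max(i,k')$ and $b'=j-k'$. Condition on values $a^-,a^+\le b$. Let $B$ be the arc of the full circle from $a^-$ through $i$ to $a^+$, and put $Z=(|B\cap[0,b']|-1)_+$. Then*
$$\mathbb E[\chi_{k',j}\mid B]=F(b'+1-Z,\,n-j),$$
*and $Z$ is distributed as*
$$\begin{cases}\mathbf 1\{a^-,a^+\le b'\}&\text{if }b'<b,\\ 1+Y_{b'-b}&\text{if }b\le b'<b+k,\\ 2+Y_{k-1}&\text{if }b'\ge b+k.\end{cases}$$

*Proof.* Apart from $a^-,i,a^+$, all letters of $B$ lie in the interval $(b,i)$. Conditioning on the word $B$ is the same as conditioning on its occurrence as an arc. So contracting $B$ to one point leaves a uniform cyclic order.

Call a point *low* if it is, or contains, a letter at most $b'$. Call it *high* if it is a letter greater than $j$. Since $B$ contains no letter $\ge j$, there are $b'+1-Z$ low points and $n-j$ high points. The letter $j$ is a $k'$-peak exactly when its predecessor and successor among these points are low. This gives the first formula.

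For the law of $Z$, fix the cyclic order on the window of $i$. It has $m+2$ gaps, two of which lie in $B$. Insert $\delta$ specified letters of $(b,i)$ one at a time into uniformly chosen gaps. The number landing in $B$ follows the urn above. If $b\le b'<i$, the relevant letters are the $b'-b$ letters of $(b,b']$. If $b'\ge i$, all $k-1$ letters of $(b,i)$ are relevant, and $i$ is counted as well. The case $b'<b$ is immediate. ∎

**Proof of Theorem 1.** By Lemma 5, $\mathrm{as}_k=\sum_{i>k}\xi_i$, where $\xi_i=\chi_{k,i}\,(2-\mathbf 1\{a^+=0\})$ and $a^+$ refers to the window of $i$. Of the pairs $a^-,a^+\le b$, exactly $b$ have $a^+=0$ and $b^2$ do not. Summing over $b=1,\dots,m$ gives
$$\mathbb E\varepsilon=\frac12,\qquad \mathbb E\,\mathrm{as}_k=\sum_b\frac{2b^2+b}{m(m+1)}=\frac{4m+5}6,\qquad \sum_i\mathbb E\xi_i^2=\sum_b\frac{4b^2+b}{m(m+1)}=\frac{8m+7}6.\tag{7}$$

Let $i<j$. Apply Lemma 7 with $k'=k$, and put $\ell=b'+1-Z$. The law of $\ell$ does not depend on $(a^-,a^+)$ and is the one in the theorem.

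* If $a^+=0$, then $\xi_i=1$. The successor of $j$ in its window cannot be $0$, because $a^-$ comes first. So $\mathbb E[\xi_j\mid B]=2F(\ell,m-b')$.
* If $a^+\ne0$, then $\xi_i=2$, and $0$ is the first letter of one of the $\ell$ low points. Given that $j$ is a peak, its successor is uniform among these points. So $\mathbb E[\xi_j\mid B]=(2-1/\ell)F(\ell,m-b')$.

Therefore
$$\mathbb E\,\xi_i\xi_j=\frac{2b}{m(m+1)}\,\mathbb E\Big[\Big(2b+1-\frac b\ell\Big)F(\ell,m-b')\Big].$$
Adding $2\sum_{i<j}\mathbb E\xi_i\xi_j$ to the last sum in (7) proves the theorem. ∎

## 4. A covariance identity

Let $V\subseteq[n]$ contain $1$ and $n$. Let $(U_v)_{v\in V}$ be independent uniform variables, and let $x$ list $V$ in increasing order of $U_v$. Then $x$ is distributed as the restriction of $w$ to $V$. Put $\mathcal F_v=\sigma(U_z:z\le v)$. For a function $f$ of words, define
$$\Delta_vf=f(x)-f(x\setminus v),\qquad D_vf=\mathbb E[f(x)\mid\mathcal F_v]-\mathbb E[f(x)\mid\mathcal F_{v-1}].$$

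Since $x\setminus v$ does not depend on $U_v$,
$$D_vf=\mathbb E[\Delta_vf\mid\mathcal F_v]-\mathbb E[\Delta_vf\mid\mathcal F_{v-1}].\tag{8}$$
In particular $|D_vP_k|\le1$, by Lemma 6(a).

We have $f-\mathbb Ef=\sum_vD_vf$, and $D_vf$ has mean zero given all variables other than $U_v$. So for any function $g$ of words,
$$\mathbb E[(f-\mathbb Ef)\,g]=\sum_v\mathbb E[D_vf\,\Delta_vg].\tag{9}$$
By Lemma 6(c), this gives $|\operatorname{Cov}(P_k,\varepsilon_{k'})|\le2$. Taking $V=[n]$ and using Lemma 5,
$$\operatorname{Cov}(\mathrm{as}_k,\mathrm{as}_{k'})=4\operatorname{Cov}(P_k,P_{k'})+O(1).\tag{10}$$

**Lemma 8.** *The variable $T_{k,k'}=\sum_vD_vP_k\,\Delta_vP_{k'}$ has mean $\operatorname{Cov}(P_k(x),P_{k'}(x))$ and variance $O(|V|)$.*

*Proof.* The mean is given by (9). Write $T=T_{k,k'}$. Fix $u\in V$, replace $U_u$ by an independent copy, and mark the resulting quantities with a tilde. The Efron–Stein inequality [15] states that $\operatorname{Var}T\le\frac12\sum_u\mathbb E(T-\tilde T)^2$. So it suffices to show $\mathbb E(T-\tilde T)^2=O(1)$.

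Put $a_v=|\Delta_vP_k-\tilde\Delta_vP_k|$. Since $x\setminus u=\tilde x\setminus u$, Lemma 6(a,b) gives $\sum_va_v\le44$. The same holds for $k'$.

Let $\mathcal G_v=\sigma(U_z,\tilde U_z:z\le v)$. The pairs $(U_z,\tilde U_z)$ are independent, so (8) holds for both configurations with $\mathcal G$ as the filtration. Hence
$$|T-\tilde T|\le44+\sum_v\mathbb E[a_v\mid\mathcal G_v]+\sum_v\mathbb E[a_v\mid\mathcal G_{v-1}].$$
Write either of these two sums as $\sum_ve_v$. By the tower property,
$$\mathbb E\Big(\sum_ve_v\Big)^2\le2\sum_v\mathbb E\Big[e_v\sum_{z\ge v}e_z\Big]=2\sum_v\mathbb E\Big[e_v\sum_{z\ge v}a_z\Big]\le2\cdot44^2.\qquad∎$$

## 5. Proof of Theorem 2

Put $m'=n-k'$, and write
$$\operatorname{Cov}(P_k,P_{k'})=H-S(m,m')-S(m',m),\tag{11}$$
where
$$H=\sum_j\operatorname{Cov}(\chi_{k,j},\chi_{k',j}),\qquad S(m,m')=-\sum_{i<j}\operatorname{Cov}(\chi_{k,i},\chi_{k',j}).$$

### Reduction to an integral

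Use the notation of Lemma 7, with $c=n-j=m'-b'$ and $y=b'/m'$. For real $0\le z\le m'/2$, the function
$$F(b'+1-z,c)=\Big(1-\frac c{m'+1-z}\Big)\Big(1-\frac c{m'-z}\Big)$$
satisfies
$$\frac{d}{dz}F(b'+1-z,c)=-\frac{2y(1-y)}{m'}+O\Big(\frac{1+z}{m'^2}\Big).\tag{12}$$
So for integers $0\le z\le b'$,
$$F(b'+1,c)-F(b'+1-z,c)=\frac{2y(1-y)}{m'}z+O\Big(\frac{z^2}{m'^2}\Big).\tag{13}$$
For $z>m'/2$ this is trivial, since the left side and the main term are bounded.

By Lemma 7, (5) and (6),
$$\mathbb E[\chi_{k,i}Z]=Q(b,b')+O(m'/m^2),\qquad \mathbb E[\chi_{k,i}Z^2]=O(m'^2/m^2),\tag{14}$$
where
$$Q(b,b')=\frac1{m^2}\times\begin{cases}b'^2&\text{if }b'<b,\\ b^2\,\big(1+2(b'-b)/m\big)&\text{if }b\le b'<b+k,\\ b^2\,(2+2k/m)&\text{if }b'\ge b+k.\end{cases}$$
For the error terms, note that $\min(b,b')\le\min(m,m')$. Also $\delta\le m'$ in the last two cases, and $k\le m'$ in the last.

The same inequalities show that $Q=O(\min(m'/m,\,m'^2/m^2))$, and that its partial derivatives are $O(m'/m^2)$ in each of the three cases. So $G=2y(1-y)Q/m'$ is $O(1/m)$, with partial derivatives $O(1/m^2)$ in each case.

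Lemma 7, (13) and (14) give
$$-\operatorname{Cov}(\chi_{k,i},\chi_{k',j})=G(b,b')+O(m^{-2}).$$
We sum over the lattice points with $0<b'\le m'$ and $0<b<b'+m-m'$. This region lies in a square of side $m$, and the three cases cut it into at most three convex polygons. Replacing the sum by an integral costs $O(m^{-2})$ on each of the $O(m^2)$ interior unit cells, and $O(1/m)$ on each of the $O(m)$ boundary cells. Thus
$$S(m,m')=\int_0^12y(1-y)\int_0^{(b'+m-m')_+}Q(b,b')\,db\,dy+O(1),\qquad b'=m'y.\tag{15}$$

### Evaluation

In this subsection put
$$s=\min(m,m'),\quad t=\max(m,m'),\quad\theta=s/t,\quad r=(m+m'-n)_+=(m'-k)_+.$$
All the integrals follow from $\int_0^1z^a(1-z)^c\,dz=a!\,c!/(a+c+1)!$.

Write $Q=Q_0+Q_1$, where $Q_0$ is defined like $Q$ but uses the middle formula for all $b'\ge b$. Then
$$Q_1=\frac{b^2}{m^2}\Big(1-\frac{2(b'-k-b)}m\Big)\mathbf 1\{b\le b'-k\}.$$
The support of $Q_1$ lies within the range of integration. Substituting $p=b'-k$, its contribution to (15) is
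$$\int_0^r2\Big(\frac{r-p}{m'^2}-\frac{(r-p)^2}{m'^3}\Big)\Big(\frac{p^3}{3m^2}-\frac{p^4}{6m^3}\Big)dp=\frac{r^5\big(21st-7r(s+t)+2r^2\big)}{630\,s^3t^3}.\tag{16}$$
This is symmetric in $m$ and $m'$.

When $(m,m')=(t,s)$, the contribution of $Q_0$ is
$$\int_0^12y(1-y)\Big(\frac{s^3y^3}{3t^2}+\frac{s^4y^4}{6t^3}+\frac{(t-s)s^2y^2}{t^2}\Big)dy=s\Big(\frac\theta{10}-\frac{7\theta^2}{90}+\frac{\theta^3}{126}\Big).\tag{17}$$

When $(m,m')=(s,t)$, substitute $1-y=\theta(1-z)$, so that the inner upper limit is $sz_+$. The contribution of $Q_0$ is
$$\int_0^12\theta^2(1-z)\big(1-\theta(1-z)\big)\Big(\frac{(2t-s)z^3}3+\frac{sz^4}6\Big)dz=s\Big(\frac\theta{15}-\frac{2\theta^2}{45}+\frac{\theta^3}{126}\Big).\tag{18}$$

Finally, a peak for the larger of $k,k'$ is also a peak for the smaller. By (5),
$$H=\int_0^s\Big(1-\frac cs\Big)^2\Big(1-\Big(1-\frac ct\Big)^2\Big)dc+O(1)=s\Big(\frac\theta6-\frac{\theta^2}{30}\Big)+O(1).\tag{19}$$

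Inserting (16)–(19) into (11) gives
$$\operatorname{Cov}(P_k,P_{k'})=s\Big(\frac{4\theta^2}{45}-\frac{\theta^3}{63}\Big)-\frac{r^5\big(21st-7r(s+t)+2r^2\big)}{315\,s^3t^3}+O(1).$$
The main term is homogeneous of degree one in $(r,s,t)$. With (10), this proves (a). Part (b) is the case $k=k'$.

### Part (c)

By (b), we may assume that $k\le m$ and that $m$ is large. Theorem 1 reads
$$\mathbb E\,\mathrm{as}_k^2=\frac{8m+7}6+\sum_{b<b'}\mathbb E\,\Psi_{b,b'}(Z),$$
where
$$\Psi_{b,b'}(z)=\frac{4b}{m(m+1)}\Big(2b+1-\frac b\ell\Big)F(\ell,m-b'),\qquad \ell=b'+1-z.$$
We compare with $\mathrm{as}_1$ on $\mathfrak S_{m+1}$, for which $Z=2$ always. That variable has the same mean, and by (1) its variance is $8m/45+19/180$.

For $z\le m/2$, the function $F(\ell,m-b')/\ell=(b'-z)/((m+1-z)(m-z))$ has derivative $O(m^{-2})$. Together with (12), this gives
$$\Psi_{b,b'}(Z)-\Psi_{b,b'}(2)=-\frac{16}m\,\omega\,(Z-2)+O\Big(\frac{Z\,|Z-2|}{m^2}\Big),\qquad\omega=\frac{b^2}{m^2}\,y(1-y).$$
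Again the case $Z>m/2$ is trivial. We now use (6).

* For each of the $k-1$ values $b'-b<k$, we have $\mathbb E(Z-2)=-1+O(k/m)$ and $\mathbb EZ|Z-2|=O(1)$. The sum of $\omega$ over the pairs with that difference is $m/20+O(k)$.
* For $b'-b\ge k$, we have $\mathbb E(Z-2)=2(k-1)/(m+2)$ and $\mathbb EZ|Z-2|=O(k/m)$. The sum of $\omega$ over all these pairs is $m^2/90+O(km)$.

The two variances therefore differ by
$$16(k-1)\Big(\frac1{20}-\frac2{90}\Big)+O\Big(\frac{k^2}m\Big)=\frac{4(k-1)}9+O\Big(\frac{k^2}m\Big).\qquad∎$$

## 6. Proof of Theorem 3

By (7), $\mathrm{as}_k$ is odd with probability $1/2$, so $\tau^2\ge1/4$. The upper bounds are thus trivial for bounded $m$, and we may assume that $m$ is large when proving them.

A letter $v$ with $m<v\le k$ differs from every other letter by less than $k$. Deleting all such letters does not change $\mathrm{as}_k$. By Lemma 5, it changes neither $P=P_k$ nor $\varepsilon$. So we may apply Section 4 with $V=[1,m]\cup[k+1,n]$. Since $|V|\le2m$, the variable $T=T_{k,k}$ has variance $O(m)$.

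Let $\mu=\mathbb EP$ and $\sigma^2=\operatorname{Var}P=\mathbb ET$. By Theorem 2(b) and (10), $\sigma^2$ is of order $m$. Put
$$M=\lceil\mu+\sigma^2\rceil-P,\qquad\lambda=\mathbb EM\in[\sigma^2,\sigma^2+1).$$
Then $\|\lambda-T\|_2=O(\sqrt m)$. By Chebyshev's inequality, $\mathbb P(M<0)\le1/\lambda$.

Let $\pi_\lambda$ be the Poisson law with mean $\lambda$, and write $\nabla g(z)=g(z+1)-g(z)$. We use the following standard facts [2, Lemma 1.1.1 and its proof]. For each $A\subseteq\mathbb Z_{\ge0}$ there is a function $g:\mathbb Z\to\mathbb R$, vanishing for $z\le0$, such that
$$\lambda g(z+1)-zg(z)=\mathbf 1_A(z)-\pi_\lambda(A)\qquad(z\ge0),$$
with $\|g\|_\infty\le\lambda^{-1/2}$ and $\|\nabla g\|_\infty\le1/\lambda$. If $A$ is a single point, then moreover $\|g\|_\infty\le1/\lambda$ and $\sum_z|\nabla g(z)|\le2/\lambda$.

Fix $e\in\{0,1\}$ and let $J=\mathbf 1\{\varepsilon=e\}$. Because $\Delta_vP\in\{0,1\}$, we have exactly
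$$\Delta_v\big(g(M)J\big)=-J\,\nabla g(M)\,\Delta_vP+g(M+\Delta_vP)\,\Delta_vJ.$$
Since $P-\mu=\lambda-M$, identity (9) and Lemma 6(c) give
$$\mathbb E[(\lambda-M)g(M)J]=-\mathbb E[TJ\,\nabla g(M)]+R,\qquad|R|\le2\|g\|_\infty.$$
Add $\lambda\mathbb E[J\,\nabla g(M)]$ to both sides. The left side becomes $\mathbb P(M\in A,\varepsilon=e)-\pi_\lambda(A)\,\mathbb P(M\ge0,\varepsilon=e)$. Hence
$$\Big|\mathbb P(M\in A,\varepsilon=e)-\tfrac12\pi_\lambda(A)\Big|\le\|\lambda-T\|_2\,\|\nabla g(M)\|_2+2\|g\|_\infty+\frac1\lambda.\tag{20}$$

For every $A$, the right side is $O(m^{-1/2})$. In particular $\max_z\mathbb P(M=z)=O(m^{-1/2})$. When $A$ is a single point, it follows that $\|\nabla g(M)\|_2^2=O(m^{-1/2}\lambda^{-2})$, so the right side of (20) is $O(m^{-3/4})$. Thus the array
$$\mathbb P(M=z,\varepsilon=e)-\tfrac12\pi_\lambda(z),\qquad (z,e)\in\mathbb Z\times\{0,1\},$$
is $O(m^{-1/2})$ in $\ell^1$ and $O(m^{-3/4})$ in $\ell^\infty$.

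By Lemma 5, the pairs $(z,e)$ correspond bijectively to integer values $a$ of $\mathrm{as}_k$ through
$$a-\nu=2(\lambda-z)+\tfrac12-e.$$
By the classical local normal approximation to the Poisson law, $\frac12\pi_\lambda(z)$ equals the $N(0,4\lambda)$ density at $2(\lambda-z)$, up to $O(m^{-1/2})$ in $\ell^1$ and $O(1/m)$ in $\ell^\infty$. Shifting the argument by $\pm\frac12$, and replacing $4\lambda$ by $\tau^2=4\lambda+O(1)$, causes errors of at most the same orders. This proves both displayed estimates of the theorem.

Summing the first estimate shows that the Kolmogorov distance is $O(m^{-1/2})$. For the lower bound, $\tau^2=O(m)$ for all $m$. By Chebyshev's inequality, the integer variable $\mathrm{as}_k$ has an atom of mass at least a constant times $m^{-1/2}$. Its Kolmogorov distance from any continuous law is at least half that mass. ∎

## 7. Proof of Theorem 4

By Lemma 5 we may replace $\mathrm{as}_k$ by $2P_k$ in the definition of $X_n$. We use Section 4 with $V=[n]$.

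Consider $W=\sum_ic_i(P_{k_i}-\mathbb EP_{k_i})$, with a fixed finite list of real coefficients $c_i$ and arbitrary $k_i$. Implied constants in this section may depend on the $c_i$. Then $\Delta_vW$ and $D_vW$ are bounded. By Lemma 8 and bilinearity, $T_W=\sum_vD_vW\,\Delta_vW$ has mean $\operatorname{Var}W$ and variance $O(n)$.

The function $K$ is Lipschitz on $[0,1]^2$. Indeed, $r\le s\le t$ in its definition, so every term has bounded partial derivatives.

**Finite-dimensional distributions.** Let $\psi(u)=\mathbb Ee^{\mathrm iuW/\sqrt n}$. By (9) and Taylor's formula,
$$\psi'(u)=-\frac un\,\mathbb E\big[T_We^{\mathrm iuW/\sqrt n}\big]+O\Big(\frac{u^2}{\sqrt n}\Big)=-\frac{u\operatorname{Var}W}n\,\psi(u)+O\Big(\frac{|u|+u^2}{\sqrt n}\Big).$$
Integrating gives $\psi(u)=\exp(-u^2\operatorname{Var}W/2n)+o(1)$ for each fixed $u$. Theorem 2(a), the continuity of $K$ and the Cramér–Wold device give the required limits. Interpolated values are covered too, since they only introduce twice as many uniformly bounded coefficients.

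**Tightness.** Let $W$ be the centred version of $P_k-P_{k'}$, where $d=|k-k'|\ge1$. Since $K$ is Lipschitz, Theorem 2(a) and (10) give $\operatorname{Var}W=O(d)$. Applying (9) with $g=W^3$,
$$\mathbb EW^4=3\,\mathbb E[T_WW^2]+O\big(n(1+\mathbb E|W|)\big)=O\Big(d^2+\sqrt{n\,\mathbb EW^4}+n\sqrt d\Big).$$
Hence $\mathbb EW^4=O(d^2+n\sqrt d)$. For $d\ge n^{2/5}$, this bound gives
$$\mathbb E\big(W/\sqrt n\big)^4=O\big((d/n)^{4/3}\big).\tag{21}$$

Partition $[0,1]$ at multiples of $1/n$ into cells with lengths between $n^{-3/5}$ and $3n^{-3/5}$. Let $\hat X_n$ be the linear interpolation of $X_n$ at the partition points. By (21),
$$\mathbb E|\hat X_n(t)-\hat X_n(s)|^4=O(|t-s|^{4/3})$$
at the partition points, and hence for all $s,t$ by linearity. Also $\hat X_n(0)=0$, because $P_{n-1}=1$. So $(\hat X_n)$ is tight by Kolmogorov's criterion [5, Theorem 12.3].

Finally, $P_k$ is monotone in $k$, and $\mathbb EP_k=(n-k+2)/3$ by (5). So on each cell, $|X_n-\hat X_n|$ is at most twice the absolute increment of $\hat X_n$ over that cell, plus $O(n^{-1/10})$. By tightness, the largest such increment tends to $0$ in probability. Thus $\|X_n-\hat X_n\|_\infty\to0$ in probability, and the theorem follows. ∎

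## References

1. D. Armstrong, Enumerative Combinatorics problem session, Oberwolfach Report 12/2014.
2. A. D. Barbour, L. Holst and S. Janson, *Poisson Approximation*, Oxford University Press, 1992.
3. A. D. Barbour and T. Lindvall, Translated Poisson approximation for Markov chains, arXiv:0810.0599.
4. A. D. Barbour, A. Röllin and N. Ross, Error bounds in local limit theorems using Stein's method, arXiv:1707.05995.
5. P. Billingsley, *Convergence of Probability Measures*, Wiley, 1968.
6. T. W. Cai, Average length of the longest $k$-alternating subsequence, *J. Combin. Theory Ser. A* 134 (2015), 51–57.
7. S. Chatterjee, A new method of normal approximation, *Ann. Probab.* 36 (2008), 1584–1610.
8. R. A. Çiçeksiz, Y. E. Demirci and Ü. Işlak, The variance and the asymptotic distribution of the length of longest $k$-alternating subsequences, *Discrete Math. Theor. Comput. Sci.* 25:1 (2023), #12; arXiv:2107.12459.
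9. N. T. Dung, Poisson and normal approximations for the measurable functions of independent random variables, arXiv:1807.10925.
10. C. Houdré and R. Restrepo, A probabilistic approach to the asymptotics of the length of the longest alternating subsequence, *Electron. J. Combin.* 17 (2010); arXiv:1005.1893.
11. Ü. Işlak, Descent-inversion statistics in riffle shuffles, *Turkish J. Math.* 42 (2018), 502–514.
12. I. Pak and R. Pemantle, On the longest $k$-alternating subsequence, *Electron. J. Combin.* 22(1) (2015), P1.48.
13. D. Romik, Local extrema in random permutations and the structure of longest alternating subsequences, *DMTCS Proceedings*, FPSAC 2011.
14. R. P. Stanley, Longest alternating subsequences of permutations, *Michigan Math. J.* 57 (2008), 675–687.
15. J. M. Steele, An Efron–Stein inequality for nonsymmetric statistics, *Ann. Statist.* 14 (1986), 753–758.
16. H. Widom, On the limiting distribution for the longest alternating sequence in a random permutation, arXiv:math/0511533.
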